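\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}
\title{A Short Proof of Global Well-posedness for Incompressible Elastodynamics in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei proved that two-dimensional incompressible Hookean elastodynamics has a unique global classical solution for small data in a weighted Sobolev space. We derive this theorem, with its energy bounds, from one elementary bilinear estimate and the contraction mapping principle.
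\end{abstract}

\section{Introduction}

We study an incompressible Hookean elastic material filling the plane. In Lagrangian coordinates its displacement $Y$ solves a wave equation driven by the pressure. The nonlinearity is quadratic and nonlocal, and free waves decay only like $t^{-1/2}$. Lei \cite{Lei} showed that small data nevertheless give global classical solutions. Our purpose is to give a short proof of that theorem.

The background is the small-data theory of nonlinear waves. Klainerman \cite{K85} introduced the vector field method, and Klainerman \cite{K86} and Christodoulou \cite{Ch} proved global existence in three dimensions under the null condition. Klainerman and Sideris \cite{KS} showed how to work without the Lorentz boosts, which are not symmetries of elasticity. Global elastic waves in three dimensions were constructed by Sideris \cite{Si} and Agemi \cite{Ag} for compressible materials under a null condition, and by Sideris and Thomases \cite{ST} for incompressible materials. Ebin \cite{Eb} had earlier outlined a proof in the incompressible Hookean case.

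In two dimensions, Lei, Sideris and Zhou \cite{LSZ} obtained almost global existence. Lei's global result rests on his discovery of a \emph{strong null condition}. His proof combines it with Alinhac's ghost weight \cite{Al}, a weighted $L^2$ energy of Klainerman--Sideris type, and pressure estimates localized near and away from the light cone. Wang \cite{Wa} gave an Eulerian proof using normal forms, modified energies and Fourier analysis. Global solutions also arise from the vanishing viscosity limits of Cai, Lei, Lin and Masmoudi \cite{CLLM} and of Cai \cite{Cai22}. By refining Lei's method, Cai \cite{Cai20} proved that the top-order energy stays bounded if it is initially small. We do not reprove that refinement.

Our proof has three ingredients. First, the constraint determines the gradient part of $Y$, and the momentum equation determines the divergence-free part. Adding the two gives a pressure-free equation $Y=Y_{\rm lin}-\cT(Y,Y)$ with $\cT$ bilinear. The operator $\cT$ loses no derivatives if $\Box Y$ is included in the norm. Second, the only term that needs a null structure satisfies an exact identity, \eqref{null}, on the whole plane. This identity gains a factor $t^{-1}$ and involves the boosts $L=t\nabla+y\partial_t$ only through $\nabla Lu$. Third, $\nabla Lu$ is bounded in $L^2$ by computing the divergence and the curl of the vector field $Lu$.

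The solution is then obtained on $[0,\infty)$ by a single contraction. There is no ghost weight, weighted $L^2$ energy, pressure estimate or frequency decomposition, and no local existence theorem or continuation argument. We take for granted only the energy inequality for the linear wave equation, the Helmholtz decomposition of $L^2$, and the Sobolev embeddings.

Several of the ideas are borrowed. Ebin \cite{Eb} observed that the divergence of $Y$ is fixed by the constraint and that its curl obeys an effectively cubic equation. From \cite{Lei} we take the two energy levels, the gain of a derivative from the divergence form of the Jacobian, and the null structure; its wave-map character is emphasized by Zhang \cite{Zh}. Lei uses the curl equation at the lower level, and Cai \cite{Cai20} points out that it also gives the rate $t^{-1}$ at the top level. Identity \eqref{null} is a version for Jacobians of Klainerman's formula for the null form $Q_0$ \cite{K86}. Lemma \ref{boost} follows the principle of \cite{KS} that $t\Box u$ can stand in for the missing boosts. What appears to be new is the fixed point formulation and the joint use of \eqref{null} and Lemma \ref{boost}.

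In Section \ref{S2} we state the theorem and reduce it to a higher-order and a lower-order bound for $\cT$. Section \ref{S3} contains two linear inequalities, and Section \ref{S4} treats the nonlinear terms. The two bounds follow in Sections \ref{S5} and \ref{S6}. Routine commutation facts are checked in Appendix A.

\section{The System and Its Reformulation}\label{S2}

We write $D=(\partial_t,\partial_1,\partial_2)$, $\Box=\partial_t^2-\Delta$, $\nabla^\perp=(-\partial_2,\partial_1)$, $r=|y|$ and $\jt=\sqrt{1+t^2}$. The norms of $L^2(\mathbb{R}^2)$ and $L^\infty(\mathbb{R}^2)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. Repeated indices are summed. We fix an integer $\kappa\ge10$ and put $n=\kappa-1$. Constants implicit in $\lesssim$ depend only on $\kappa$.

Let $X=y+Y(t,y)$ be the flow map, and let $(\nabla Y)_{ij}=\partial_jY^i$. For the strain energy $\frac12|\nabla X|^2$, the Cauchy problem is
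\begin{equation}\label{sys}
\Box Y=-(\nabla X)^{-\top}\nabla p,\qquad
\nabla\cdot Y=-\det\nabla Y,\qquad
(Y,\partial_tY)|_{t=0}=(Y_0,v_0).
\end{equation}
The second equation says that $\det\nabla X=1$. Set
\[
\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g
=\nabla\cdot(g\nabla^\perp f)=-\nabla\cdot(f\nabla^\perp g),
\]
so that $\det\nabla Y=\{Y^1,Y^2\}$. At $t=0$, the constraint and its time derivative read
\begin{equation}\label{compat}
\nabla\cdot Y_0=-\{Y_0^1,Y_0^2\},\qquad
\nabla\cdot v_0=-\{v_0^1,Y_0^2\}-\{Y_0^1,v_0^2\}.
\end{equation}

Let $\QQ=\nabla\Delta^{-1}\nabla\cdot$ and $\PP=I-\QQ$ be the orthogonal projections of $L^2$ onto curl-free and divergence-free fields. For $V\in L^2$, the field $\QQ V$ depends only on $\nabla\cdot V$. For $f,g\in H^1_{\rm loc}$ we may therefore define
\[
B(f,g)=\nabla\Delta^{-1}\{f,g\}
\]
as $\QQ(g\nabla^\perp f)$ or as $-\QQ(f\nabla^\perp g)$, using either product that lies in $L^2$. The form $B$ is antisymmetric, and
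\begin{equation}\label{B}
\|B(f,g)\|\le\min\big\{\|f\nabla g\|,\ \|g\nabla f\|\big\}.
\end{equation}
The product rule gives
\begin{equation}\label{boxB}
\Box B(f,g)=B(\Box f,g)+B(f,\Box g)+2N(f,g),
\end{equation}
where, by \eqref{B},
\begin{equation}\label{N}
N(f,g)=B(\partial_tf,\partial_tg)-B(\partial_jf,\partial_jg)
\quad\text{satisfies}\quad
\|N(f,g)\|\lesssim\|Df\|\,\|D^2g\|_\infty .
\end{equation}

Multiplied by $(\nabla X)^\top$, the first equation of \eqref{sys} becomes $\Box Y+(\nabla Y)^\top\Box Y=-\nabla p$. Hence the two equations are equivalent to
\begin{equation}\label{proj}
\Box\PP Y=-\PP\big((\nabla Y)^\top\Box Y\big),\qquad
\QQ Y=-B(Y^1,Y^2).
\end{equation}
Let $Y_{\rm lin}$ be the free wave with data $(\PP Y_0,\PP v_0)$, and let $\Box^{-1}F$ be the solution of $\Box u=F$ with zero data. We shall solve
\begin{equation}\label{fix}
Y=Y_{\rm lin}-\cT(Y,Y),\qquad
\cT(Y,Z)=B(Y^1,Z^2)+\Box^{-1}\PP\big((\nabla Y)^\top\Box Z\big).
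\end{equation}

Let $\Omega=y_1\partial_2-y_2\partial_1$ and $S=t\partial_t+r\partial_r$. We use the families
\[
\Gamma=(\partial_t,\partial_1,\partial_2,\Omega,S),\qquad
\Lambda=(\partial_1,\partial_2,\Omega,r\partial_r),
\]
acting on each component. A norm of $\Gamma^{\le k}u$ means the sum of the norms of $\Gamma^\alpha u$ over $|\alpha|\le k$, and similarly for $\Lambda$ and $D$. Let $\cC_k$ be the class of $u$ such that $\Gamma^\alpha u$, $D\Gamma^\alpha u$ and $\Box\Gamma^\alpha u$ lie in $C([0,\infty);L^2)$ for $|\alpha|\le k$. For such $u$, define the functions of time
\[
E_k(u)=\|D\Gamma^{\le k}u\|,\qquad W_k(u)=\|\Box\Gamma^{\le k}u\|.
\]
Up to constants, the order of the operators in these expressions is immaterial. The data space $H^{k+1}_\Lambda$ consists of the pairs $(u_0,u_1)$ with $\Lambda^{\le k}u_0$, $\nabla\Lambda^{\le k}u_0$ and $\Lambda^{\le k}u_1$ in $L^2$. We need three routine facts, valid for $k\le n$ (see Appendix A).
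\begin{itemize}
\item[(a)] $\|\Gamma^{\le k}\PP F\|\lesssim\|\Gamma^{\le k}F\|$. The same holds for $\Lambda$.
\item[(b)] If $f,g\in\cC_n$ and $|\alpha|\le k$, then $\Gamma^\alpha B(f,g)$ is a linear combination, with constant matrix coefficients, of the $B(\Gamma^\beta f,\Gamma^\gamma g)$ with $|\beta|+|\gamma|\le k$. The same holds for $\Lambda$ at $t=0$.
\item[(c)] Let $\Box u=F$ with data $(u_0,u_1)\in H_\Lambda^{k+1}$ and $\Gamma^{\le k}F\in C([0,\infty);L^2)$. Then $u\in\cC_k$, $W_k(u)\lesssim\|\Gamma^{\le k}F\|$, and
\[
E_k(u)(t)\lesssim\|\nabla\Lambda^{\le k}u_0\|+\|\Lambda^{\le k}u_1\|
+\|\Gamma^{\le k}F(0)\|+\int_0^t\|\Gamma^{\le k}F\|\,ds.
\]
\end{itemize}

The generalized energy of \cite{Lei} and the size of the data are
\[
\cE_k=\sum_{|\alpha|\le k-1}\|D\widetilde\Gamma^\alpha Y\|^2,\qquad
I_k=\|\nabla\Lambda^{\le k-1}Y_0\|+\|\Lambda^{\le k-1}v_0\|.
\]
Here $\widetilde\Gamma$ is $\Gamma$ with $S-1$ and $\Omega+A$ in place of $S$ and $\Omega$, where $A=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since these modifications are constant matrices, $\cE_{k+1}^{1/2}$ is a seminorm equivalent to $E_k$, and it is conserved for free waves.

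\begin{thm}[Lei \cite{Lei}]\label{main}
Let $\kappa\ge10$, $M_0>0$ and $0<\delta<\frac18$. There exist $C_0=C_0(\kappa)>1$ and $\epsilon_0=\epsilon_0(\kappa,M_0,\delta)\in(0,e^{-M_0})$ with the following property. Suppose that $(Y_0,v_0)\in H^\kappa_\Lambda$ satisfies \eqref{compat} and
\[
I_\kappa\le M_0,\qquad I_{\kappa-2}\le\epsilon,\qquad 0<\epsilon\le\epsilon_0 .
\]
Then \eqref{sys} has a global classical solution $Y\in\cC_{\kappa-1}$, and for all $t\ge0$,
\begin{equation}\label{bounds}
\cE_\kappa^{1/2}(t)\le C_0M_0(1+t)^\delta,\qquad
\cE_{\kappa-2}^{1/2}(t)\le\min\big\{C_0\epsilon,\ \cE_{\kappa-2}^{1/2}(0)+M_0\epsilon\big\}.
\end{equation}
On each interval $[0,T]$ it is the only solution with $D^{\le4}Y\in L^\infty([0,T];L^2)$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{Lei}. The condition on $v_0$ in \eqref{compat} is tacit there; it holds for the data of every classical solution. The solution class $H^\kappa_\Gamma(T)$ of \cite{Lei} contains our solution and lies in our uniqueness class.

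In \cite{Lei}, $I_k$ is identified with $\cE_k^{1/2}(0)$, and the lower-order bound is written as
\[
\cE_{\kappa-2}^{1/2}(t)\le\epsilon\exp\{C_0^2M_0\}.
\]
This follows from \eqref{bounds} whichever quantity the hypotheses refer to. If they refer to $\cE_k^{1/2}(0)$, note that $I_k\le C\cE_k^{1/2}(0)$ with $C=C(\kappa)$. The theorem, applied with $CM_0$ and $C\epsilon$, then gives the bound $\epsilon(1+C^2M_0)\le\epsilon\exp\{C^2M_0\}$. If they refer to $I_k$, enlarge $C_0$ so that $C_0M_0\ge1$; then $C_0\le\exp\{C_0^2M_0\}$.
\end{rem}

We now reduce the theorem to an estimate for $\cT$. Given $0<\lambda\le1$ and $\mu>0$, put
\begin{align*}
\|Y\|_{\rm hi}&=\sup_{t\ge0}\,\jt^{-\delta}\big(E_n(Y)+\jt^{1/2}W_n(Y)\big)+\mu\|\Lambda^{\le n}Y(0)\|,\\
\|Y\|_{\rm lo}&=\sup_{t\ge0}\big(E_{n-2}(Y)+\jt^{9/8}W_{n-2}(Y)\big).
\end{align*}
Let $\cB$ be the space of vector fields $Y\in\cC_n$ with
\[
\|Y\|_\cB=\lambda\|Y\|_{\rm hi}+\|Y\|_{\rm lo}<\infty .
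\]
The term with $\mu$ serves only to control $\|\Gamma^{\le n}Y\|$ on bounded time intervals, by integration in $t$. It makes $\cB$ a Banach space. In Sections \ref{S4}--\ref{S6} we show that if $\|Y\|_\cB,\|Z\|_\cB\le1$, then $\cT(Y,Z)\in\cC_n$ and
\begin{align}
\lambda\|\cT(Y,Z)\|_{\rm hi}&\lesssim\delta^{-1},\label{hi}\\
\|\cT(Y,Z)\|_{\rm lo}&\lesssim\lambda^{-3/4}.\label{lo}
\end{align}
By bilinearity, there is then $C_1=C_1(\kappa)$ such that
\begin{equation}\label{bil}
\|\cT(Y,Z)\|_\cB\le K\|Y\|_\cB\|Z\|_\cB,\qquad K=C_1\big(\delta^{-1}+\lambda^{-3/4}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming \eqref{bil}]
\emph{Existence and bounds.} Let $\epsilon_0\le M_0$, and take $\lambda=\epsilon/M_0$ and $\mu=M_0/(1+\|\Lambda^{\le n}Y_0\|)$. By (a) and (c), $\|Y_{\rm lin}\|_\cB\le C_2\epsilon$ with $C_2=C_2(\kappa)$. The quantity
\[
K\epsilon=C_1\big(\epsilon/\delta+M_0^{3/4}\epsilon^{1/4}\big)
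\]
tends to zero with $\epsilon$, so we can choose $\epsilon_0$ to ensure $8C_2K\epsilon\le1$. Then $Y\mapsto Y_{\rm lin}-\cT(Y,Y)$ maps the ball $\|Y\|_\cB\le2C_2\epsilon$ into itself with Lipschitz constant at most $\frac12$. Let $Y$ be its fixed point.

Applying $\Box\PP$ and $\QQ$ to \eqref{fix} gives \eqref{proj}. By Sobolev embedding $Y$ is $C^3$. The field $\Box Y+(\nabla Y)^\top\Box Y$ is curl-free, so it equals $-\nabla p$ for some $p$, and both equations in \eqref{sys} hold classically.

From $\|Y\|_\cB\le2C_2\epsilon$ we get $E_n(Y)\le2C_2M_0\jt^\delta$ and $E_{n-2}(Y)\le2C_2\epsilon$. The energy of $Y_{\rm lin}$ is conserved, so
\[
\big|\cE_{\kappa-2}^{1/2}(t)-\cE_{\kappa-2}^{1/2}(0)\big|\lesssim\|\cT(Y,Y)\|_\cB\lesssim K\epsilon^2 .
\]
After decreasing $\epsilon_0$, the left side is at most $M_0\epsilon$, which proves \eqref{bounds}. We may also assume that $\epsilon_0<e^{-M_0}$ and that $\|\nabla Y\|_\infty,\|\nabla Y_0\|_\infty\le\frac14$.

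\emph{Initial data.} Let $w=Y(0)-Y_0$. By \eqref{fix}, $\PP w=0$. By \eqref{proj} and \eqref{compat},
\[
w=\QQ w=-B(w^1,Y^2(0))-B(Y_0^1,w^2).
\]
Now \eqref{B} gives $\|w\|\le\frac12\|w\|$, so $Y(0)=Y_0$. The same identity then holds for $w=\partial_tY(0)-v_0$, so $\partial_tY(0)=v_0$.

\emph{Uniqueness.} Let $Z$ be a solution in the stated class with the same data. By \eqref{proj} and \eqref{boxB},
\[
-\Box Y=\PP\big((\nabla Y)^\top\Box Y\big)+B(\Box Y^1,Y^2)+B(Y^1,\Box Y^2)+2N(Y^1,Y^2),
\]
and likewise for $Z$. Subtract, and put $w=Y-Z$. Split each of the first three differences into a term pairing $Y$ with $\Box w$ and a term pairing $w$ with $\Box Z$. Then \eqref{B} and \eqref{N} give
\[
\|\Box w\|\le3\|\nabla Y\|_\infty\|\Box w\|+C\big(\|D^2Y\|_\infty+\|D^2Z\|_\infty\big)\|Dw\|.
\]
The first term on the right is absorbed by the left side. The energy inequality and Gronwall's lemma yield $w=0$.
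\end{proof}

\section{Preliminaries}\label{S3}

Let $L_j=t\partial_j+y_j\partial_t$ and $L=(L_1,L_2)$. These operators are never commuted with the system. We use only the following bound at a fixed time.

\begin{lem}\label{boost}
For scalar $u\in\cC_1$ we have $\|\nabla Lu\|\lesssim E_1(u)+t\|\Box u\|$.
\end{lem}

\begin{proof}
The vector field $V=Lu=t\nabla u+y\,\partial_tu$ satisfies
\[
\nabla\cdot V=\partial_t(S+1)u-t\Box u,\qquad
\nabla^\perp\cdot V=-\partial_t\Omega u .
\]
It remains to use $\|\nabla V\|^2=\|\nabla\cdot V\|^2+\|\nabla^\perp\cdot V\|^2$. This identity holds for compactly supported $H^1$ fields. Apply it to $\chi(y/\rho)V$, where $\chi\in C_0^\infty$ equals $1$ on the unit disc. For $\rho\ge t$, the terms in which $\chi$ is differentiated have norm $\lesssim\|Du\|_{L^2(r\ge\rho)}$, so they disappear as $\rho\to\infty$.
\end{proof}

This gives the usual decay rate; compare \cite[Lemma 3.1]{Lei}.

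\begin{lem}\label{decay}
For scalar $u\in\cC_2$ we have $\jt^{1/2}\|Du\|_\infty\lesssim E_2(u)+tW_1(u)$.
\end{lem}

\begin{proof}
For $t\le1$ this is the embedding $H^2\subset L^\infty$. Let $t\ge1$, and let $h$ be a component of $Du$. The Sobolev inequality on the circle, followed by integration along rays, gives
\[
r|h(y)|^2\lesssim\sum_{m\le1}r\int_{\mathbb{S}^1}|\Omega^mh(r\omega)|^2\,d\omega
\le2\sum_{m\le1}\|\Omega^mh\|\,\|\partial_r\Omega^mh\|\lesssim E_2(u)^2 .
\]
This settles the region $r\ge t/4$.

The identities $(t^2-r^2)\partial_t=tS-y\cdot L$ and $t\nabla=L-y\partial_t$ show that $t|Dw|\lesssim|Sw|+|Lw|$ for $r\le t/2$. Take $w=\partial_i\partial_ju$, so that $L_kw=\partial_iL_k\partial_ju-\delta_{ik}\partial_t\partial_ju$. Lemma \ref{boost}, applied to $\partial_ju$, yields
\[
t\|\nabla^2h\|_{L^2(r\le t/2)}\lesssim E_2(u)+tW_1(u).
\]
If $|y|\le t/4$, the disc of radius $\sqrt t/4$ about $y$ lies in $\{r\le t/2\}$. The rescaled Sobolev inequality on this disc gives
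\[
|h(y)|\lesssim t^{-1/2}\|h\|+t^{1/2}\|\nabla^2h\|_{L^2(r\le t/2)}
\lesssim t^{-1/2}\big(E_2(u)+tW_1(u)\big).\qedhere
\]
\end{proof}

\section{Estimate of the Nonlinear Terms}\label{S4}

We bound $\Box B(f,g)$ in two ways. The first puts no vector field on $f$. The second uses one and gains a factor $\jt^{-1}$.

\begin{lem}\label{pair}
Let $f\in\cC_0$ and $g\in\cC_3$ be scalar. Then $B(f,g)\in\cC_0$, and
\begin{align}
\|DB(f,g)\|&\lesssim\|Df\|\,\|Dg\|_\infty,\label{p1}\\
\|\Box B(f,g)\|&\lesssim\|Df\|\,\|\Box g\|_\infty+\big(\|\Box f\|+\|Df\|\big)\|D\Gamma^{\le1}g\|_\infty.\label{p2}
\end{align}
If $f\in\cC_1$, then also
\begin{equation}\label{p3}
\|\Box B(f,g)\|\lesssim\|Df\|\,\|\Box g\|_\infty+\big(\|\Box f\|+\jt^{-1}E_1(f)\big)\|D\Gamma^{\le1}g\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $f\in\cC_1$. Estimate \eqref{p1} follows from \eqref{B} and $DB(f,g)=B(Df,g)+B(f,Dg)$. By \eqref{boxB} and \eqref{B},
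\begin{equation}\label{p4}
\|\Box B(f,g)\|\le\|\Box f\|\,\|\nabla g\|_\infty+\|\nabla f\|\,\|\Box g\|_\infty+2\|N(f,g)\|.
\end{equation}
Together with \eqref{N}, this gives \eqref{p2}, and it gives \eqref{p3} for $t\le1$.

For $t\ge1$ we use the null structure. Since $\{\partial_tf,y_j\}\partial_jg=\{\partial_tf,g\}$ and $\{y_j,\partial_jg\}=0$, the product rule gives
\begin{align*}
\{\partial_tf,(S-1)g\}&=t\{\partial_tf,\partial_tg\}+y_j\{\partial_tf,\partial_jg\},\\
\{L_jf,\partial_jg\}&=t\{\partial_jf,\partial_jg\}+y_j\{\partial_tf,\partial_jg\}.
\end{align*}
Subtracting, we obtain
\begin{equation}\label{null}
tN(f,g)=B\big(\partial_tf,(S-1)g\big)-B(L_jf,\partial_jg).
\end{equation}
By \eqref{B} and Lemma \ref{boost},
\begin{align*}
t\|N(f,g)\|&\lesssim\|\partial_tf\|\,\|\nabla(S-1)g\|_\infty+\|\nabla Lf\|\,\|\nabla g\|_\infty\\
&\lesssim\big(E_1(f)+t\|\Box f\|\big)\|D\Gamma^{\le1}g\|_\infty .
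\end{align*}
Inserting this in \eqref{p4} proves \eqref{p3}.

If $f$ is only in $\cC_0$, the proofs of \eqref{p1} and \eqref{p2} apply to its mollifications in $y$ and to their differences. The mollifications of $f$, $Df$ and $\Box f$ converge in $L^2$, locally uniformly in $t$. Hence $B(f,g)\in\cC_0$, and both bounds pass to the limit.
\end{proof}

From now on, let $\|Y\|_\cB,\|Z\|_\cB\le1$ and $U=\cT(Y,Z)$. We abbreviate
\[
E_k=E_k(Y)+E_k(Z),\qquad W_k=W_k(Y)+W_k(Z),
\]
and set
\[
R_k=\jt^{-9/8}E_k+\jt^{-1/2}W_k .
\]

\begin{lem}\label{TU}
We have $U\in\cC_n$ and
\begin{align}
E_k(U)&\lesssim E_k+R_k(0)+\int_0^tR_k\,ds&&(k\le n),\label{U1}\\
W_k(U)&\lesssim R_k+\jt^{-1/2}E_k&&(k\le n),\label{U2}\\
W_k(U)&\lesssim R_k+\jt^{-3/2}E_{k+1}&&(k\le n-1),\label{U3}\\
\|\Lambda^{\le n}U(0)\|&\lesssim\|\Lambda^{\le n}Y(0)\|+\|\Lambda^{\le n}Z(0)\|.\label{U4}
\end{align}
\end{lem}

\begin{proof}
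When at most $k\le n$ vector fields are distributed over two factors, one factor receives at most $[n/2]$ of them. Since $n\ge9$, we have $[n/2]\le n-5$. Accordingly, let $f$ denote any component of $\Gamma^\beta Y$ or $\Gamma^\beta Z$ with $|\beta|\le k$, and let $g$ denote any such component with $|\beta|\le n-5$. Lemma \ref{decay}, the embedding $H^2\subset L^\infty$ and the definition of $\|\cdot\|_{\rm lo}$ give
\begin{equation}\label{low}
\begin{aligned}
\|D\Gamma^{\le1}g\|_\infty&\lesssim\jt^{-1/2}(E_{n-2}+tW_{n-2})\lesssim\jt^{-1/2},\\
\|\Box g\|_\infty&\lesssim W_{n-2}\lesssim\jt^{-9/8}.
\end{aligned}
\end{equation}

Let $|\alpha|\le k$. The components of $\Gamma^\alpha\big((\nabla Y)^\top\Box Z\big)$ are linear combinations of products $\partial_jf\,\Box g$ and $\partial_jg\,\Box f$. These are continuous in $t$ with values in $L^2$, and by \eqref{low} their norms are $\lesssim R_k$. By (a) and (c), the term $\Box^{-1}\PP\big((\nabla Y)^\top\Box Z\big)$ lies in $\cC_n$ and obeys \eqref{U1}--\eqref{U3}. It vanishes at $t=0$, so it does not contribute to \eqref{U4}.

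By (b) and antisymmetry, $\Gamma^\alpha B(Y^1,Z^2)$ is a linear combination of terms $B(f,g)$. Thus $B(Y^1,Z^2)\in\cC_n$ by Lemma \ref{pair}. Inserting \eqref{low} in \eqref{p1}, \eqref{p2} and \eqref{p3} shows that this term obeys \eqref{U1}, \eqref{U2} and \eqref{U3}, respectively. Finally, \eqref{U4} follows from (b) for $\Lambda$, because $\|B(f,g)\|\le\|f\|\,\|\nabla g\|_\infty\lesssim\|f\|$.
\end{proof}

\section{Higher-order Estimate}\label{S5}

The null identity is not needed at this level. By the definition of $\|\cdot\|_{\rm hi}$,
\[
\lambda E_n\lesssim\jt^\delta,\qquad\lambda W_n\lesssim\jt^{\delta-1/2},
\qquad\text{and hence}\qquad\lambda R_n\lesssim\jt^{\delta-1}.
\]
Since $\int_0^t\langle s\rangle^{\delta-1}ds\le\delta^{-1}\jt^\delta$, estimates \eqref{U1}, \eqref{U2} and \eqref{U4} give
\[
\lambda E_n(U)\lesssim\delta^{-1}\jt^\delta,\qquad
\lambda W_n(U)\lesssim\jt^{\delta-1/2},\qquad
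\lambda\mu\|\Lambda^{\le n}U(0)\|\lesssim1 .
\]
This proves \eqref{hi}.

\section{Lower-order Estimate}\label{S6}

By the definition of $\|\cdot\|_{\rm lo}$, we have $E_{n-2}\lesssim1$ and $R_{n-2}\lesssim\jt^{-9/8}$. The latter bound is integrable, so \eqref{U1} gives $E_{n-2}(U)\lesssim1$.

For $W_{n-2}(U)$ we use both \eqref{U2} and \eqref{U3}, together with $E_{n-1}\lesssim\lambda^{-1}\jt^\delta$ and $\min\{a,b\}\le a^{1/4}b^{3/4}$:
\begin{align*}
W_{n-2}(U)&\lesssim\jt^{-9/8}+\min\big\{\jt^{-1/2},\ \lambda^{-1}\jt^{\delta-3/2}\big\}\\
&\le\jt^{-9/8}+\lambda^{-3/4}\jt^{-5/4+3\delta/4}
\lesssim\lambda^{-3/4}\jt^{-9/8}.
\end{align*}
The last step uses $\delta<\frac18$ and $\lambda\le1$. This proves \eqref{lo} and completes the proof of Theorem \ref{main}.

\section*{Appendix A}

We verify (a)--(c). The commutator of two members of $\Gamma$ is zero or, up to sign, a component of $D$. Each member commutes with $\Box$, except that $\Box S=(S+2)\Box$. This justifies reordering the operators in $E_k$ and $W_k$.

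The projections $\PP$ and $\QQ$ are bounded on $L^2$ and commute with translations, dilations and rotations of vector fields. They therefore commute with the generators $D$, $S$, $r\partial_r$ and $\Omega-A$. This gives (a).

Next, $(S+1)\nabla^\perp f=\nabla^\perp Sf$ and $(\Omega-A)\nabla^\perp f=\nabla^\perp\Omega f$. From $B(f,g)=\QQ(g\nabla^\perp f)$ we get
\[
\Gamma_iB(f,g)=B(\Gamma_if,g)+B(f,\Gamma_ig)+c_iB(f,g),
\]
where $c_i=0$ for $D$, $c_i=A$ for $\Omega$, and $c_i=-I$ for $S$ and for $r\partial_r$. Iteration gives (b). All the products $\Gamma^\gamma g\,\nabla^\perp\Gamma^\beta f$ that occur lie in $C([0,\infty);L^2)$, because one factor is continuous with values in $H^2$ and the other with values in $L^2$.

In the setting of (c), the ordinary energy inequality gives $D^{\le k+1}u\in C([0,\infty);L^2)$. So, for $|\alpha|\le k$, the function $\Gamma^\alpha u$ has locally finite energy, and $\Box\Gamma^\alpha u$ is a linear combination of the $\Gamma^\beta F$ with $|\beta|\le k$. To find its Cauchy data, move every $\partial_t$ to the right, note that $S=r\partial_r$ at $t=0$, and substitute $\partial_t^2u=\Delta u+F$ repeatedly. The data lie in $H^1\times L^2$, and
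\[
\|D\Gamma^\alpha u(0)\|\lesssim\|\nabla\Lambda^{\le k}u_0\|+\|\Lambda^{\le k}u_1\|+\|\Gamma^{\le k}F(0)\|.
\]
By finite speed of propagation, $\Gamma^\alpha u$ is the finite-energy solution with these data and this source. The energy inequality now gives (c).

\end{document}
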